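\documentclass[10pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm*}{Main Theorem}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PB}{PB}
\DeclareMathOperator{\dist}{dist}
\newcommand{\HH}{\mathbb H^2}

\title{A short proof of sharp bounds for the least dilatation\\ of pure surface braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Loving's bounds on the least entropy of a pseudo-Anosov pure braid with $n$ strands on a closed surface of genus $g$. The proof uses only textbook facts about surfaces. It also closes the gap between the two bounds: up to universal factors, the least entropy is $\log \lceil g/n \rceil + 1$.
\end{abstract}

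\section{Introduction}

Let $S = S_g$ be a closed oriented surface of genus $g \geq 2$, let $P \subset S$ be a set of $n \geq 1$ marked points, and put $S_{g,n} = S \setminus P$. The {\bf pure surface braid group} $\PB_n(S_g)$ consists of those elements of the {\bf mapping class group} $\Mod(S_{g,n})$ that fix every point of $P$ and become trivial when $P$ is forgotten. A pseudo-Anosov class $f$ has a {\bf dilatation} $\lambda(f) > 1$ and an {\bf entropy} $\log \lambda(f)$. For a group $H$ of mapping classes, $L(H)$ denotes the least entropy of a pseudo-Anosov element of $H$.

\begin{mainthm*} For all $g \geq 2$ and $n \geq 1$,
\[ \frac{1}{40} \log \left\lceil \frac{g}{n} \right\rceil + \frac{1}{40} \leq L(\PB_n(S_g)) \leq 2 \log \left\lceil \frac{g}{n} \right\rceil + 12. \]
\end{mainthm*}

This combines three independent estimates, Theorems \ref{thm:upper}, \ref{thm:constant} and \ref{thm:growth}.

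The full mapping class group behaves very differently. Penner \cite{Pen} showed that $L(\Mod(S_g))$ has order $1/g$, and Tsai \cite{Tsai} showed that $L(\Mod(S_{g,n}))$ has order $(\log n)/n$ for fixed $g \geq 2$. For the Torelli group, Farb--Leininger--Margalit \cite{FLM} bounded the least entropy between two positive constants. For the point pushing group $\PB_1(S_g)$ it has order $\log g$, by work of Dowdall \cite{Dow} and Aougab--Taylor \cite{AT}. Loving \cite{Lov} treated an arbitrary number of strands.

\begin{thm}[Loving] \label{thm:loving} There are universal constants $c, c' > 0$ such that, whenever $g \geq 2$ and $n \geq 1$,
\[ c \log \left\lceil \frac{\log g}{n} \right\rceil + c \leq L(\PB_n(S_g)) \leq c' \log \left\lceil \frac{g}{n} \right\rceil + c'. \]
\end{thm}

Since $\log g \leq g$, the Main Theorem gives Theorem \ref{thm:loving} with $c = 1/40$ and $c' = 12$.

In \cite{Lov}, the upper bound is built in three cases from the examples of Aougab--Taylor. The constant lower bound $0.000155$ is deduced from a theorem of Agol--Leininger--Margalit \cite{ALM}, which rests on hyperbolic volumes of mapping tori. The growing lower bound uses an isotopy of Imayoshi--Ito--Yamamoto \cite{IIY}, the solution of an extremal problem of Teichm\"uller (see \cite{Kra}), and a diameter estimate for filling graphs, proved in an appendix with Parlier. We need none of these results. They are replaced, respectively, by a coloring of one pair of curves, a shortest cycle in a graph, and an integration by parts. We have not optimized constants, and Loving's explicit upper bound is smaller than ours when $g \leq 2n$.

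\subsection*{Outline of the Paper} Section \ref{sec:prelim} collects the standard material that we use. The upper bound is proved in Section \ref{sec:upper}. In Section \ref{sec:constant} we show that every pseudo-Anosov pure surface braid has dilatation at least $\sqrt 2$. In Section \ref{sec:growth} we bound its dilatation below by a power of $g/n$ and deduce the Main Theorem.

\subsection*{Acknowledgment} The division into three estimates is Loving's, as is the use of curves around pairs of punctures in this problem. Applying Ivanov's inequality to twists with exponents $\pm 3$ on the two sides of a curve comes from \cite{AT}. Lemma \ref{lemma:twists} is a version of the usual ping-pong argument with intersection numbers (see \cite{HT}), and lifting filling curves from the sphere is a familiar device (see \cite{FLM, Jef}). Section \ref{sec:constant} takes from \cite{FLM} the idea of playing a shortest curve against the action on homology, and carries it out in a graph of the kind used by Bestvina--Handel \cite{BH}. Section \ref{sec:growth} follows \cite{Kra, IIY, Lov} in treating a braid as a quasiconformal map of the closed hyperbolic surface and exploiting a filling property. The inequality in Lemma \ref{lemma:gap} goes back to McKean \cite{McK}.

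\section{Preliminaries}
\label{sec:prelim}

This section fixes notation and records three routine lemmas. A {\bf curve} is a simple closed curve. It is {\bf essential} in $S_{g,n}$ if it does not bound a disk with at most one marked point. Geometric intersection number in $S_{g,n}$ is written $i(\cdot, \cdot)$.

\subsection{Surface Homeomorphisms}

We represent a pseudo-Anosov class by a pseudo-Anosov homeomorphism $f$ of $(S,P)$. Thus $S$ has a singular flat metric in which $f$ stretches the horizontal direction by $\lambda = \lambda(f)$ and shrinks the vertical direction by the same factor. All marked points count as singularities. We use the following facts; see \cite{FM, FLP}.

\begin{itemize}
\item[(F1)] A mapping class is pseudo-Anosov if and only if no positive power of it fixes the homotopy class of an essential curve.
\item[(F2)] If $f$ is pseudo-Anosov and $\gamma, \delta$ are essential curves, then $i(f^j \gamma, \delta)^{1/j} \to \lambda(f)$ as $j \to \infty$.
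\item[(F3)] No vertical segment has singularities at both ends, and a vertical ray is dense unless it ends at a singularity.
\end{itemize}

\subsection{Surface Braids}

All homology groups have coefficients in $\mathbb Z/2$.

\begin{lemma} \label{lemma:homology} If $f \in \PB_n(S_g)$, then $f^2$ acts trivially on $H_1(S,P)$ and on $H_1(S \setminus P)$. \end{lemma}

\begin{proof} Let $x \in H_1(S,P)$. As $f$ fixes $P$ pointwise, $y = fx - x$ has zero boundary. So $y$ lies in $H_1(S)$, where $f$ acts trivially, and $f^2 x = x + 2y = x$. The group $H_1(S \setminus P)$ is dual to $H_1(S,P)$. \end{proof}

\subsection{Dirichlet Integrals}
\label{subsec:dirichlet}

Let $f \in \PB_n(S_g)$ be pseudo-Anosov. Give the {\em closed} surface $S$ the hyperbolic metric conformal to the flat metric of $f$. Its area is $4\pi(g-1)$. Lifting an isotopy from the identity to $f$ gives a lift $F \colon \HH \to \HH$ of $f$ that commutes with all deck transformations.

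Functions are assumed continuous with square integrable weak gradient, and $\|\cdot\|$ is the $L^2$ norm. The Dirichlet integral $\|\nabla w\|^2$ is conformally invariant, so it can be computed in the flat metric. There $F$ preserves area and its derivative has norm $\lambda$. Hence every compactly supported Lipschitz function $w$ on $\HH$ satisfies
\begin{equation} \label{eq:energy} \|\nabla (w \circ F)\| \leq \lambda \|\nabla w\|. \end{equation}

Call a connected open set $V \subset S$ {\bf elementary} if the image of $\pi_1(V)$ in $\pi_1(S)$ is trivial or cyclic.

\begin{lemma} \label{lemma:gap} If $w$ has compact support in $\HH$, or in an elementary set $V \subset S$, then $\|w\| \leq 2 \|\nabla w\|$. \end{lemma}

\begin{proof} Let $\rho$ be the signed distance to a geodesic in $\HH$, so that the metric is $d\rho^2 + \cosh^2\!\rho \, ds^2$. The vector field $X = \tanh \rho \, \partial_\rho$ has $|X| \leq 1$ and $\operatorname{div} X = 1$. It is invariant under translation along the geodesic, so in the second case it descends to $V$ if we use the axis of the cyclic group. In both cases
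\[ \|w\|^2 = \int w^2 \operatorname{div} X = -2 \int w \, \langle \nabla w, X \rangle \leq 2 \|w\| \, \|\nabla w\|. \qedhere \]
\end{proof}

\subsection{Products of Multi-twists}

A {\bf multicurve} is a union of disjoint, pairwise non-isotopic essential curves. Multicurves $A$ and $B$ {\bf fill} if $i(\gamma, A) + i(\gamma, B) > 0$ for every essential curve $\gamma$. Let $T = \prod T_{a}^{s_a}$ be a product of powers of the Dehn twists about the components $a$ of a multicurve. Ivanov's inequality \cite[Lemma 4.2]{Iv} states that, for all curves $\gamma$ and $\delta$,
\begin{equation} \label{eq:ivanov}
\sum_a (|s_a| - 2)\, i(\gamma, a)\, i(a, \delta) - i(\gamma, \delta) \leq i(T\gamma, \delta) \leq \sum_a |s_a|\, i(\gamma, a)\, i(a, \delta) + i(\gamma, \delta).
\end{equation}

\begin{lemma} \label{lemma:twists} Suppose that $A$ and $B$ fill, and that each component of either has intersection number between $3$ and $M$ with the other. Let $T_A = \prod_{a \subset A} T_a^{\pm 3}$ and $T_B = \prod_{b \subset B} T_b^{\pm 3}$, with any choice of signs. Then $f = T_B T_A$ is pseudo-Anosov and $\lambda(f) \leq (3M+1)^2$. \end{lemma}

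\begin{proof} For an essential curve $\gamma$, put $z_{2j} = i(f^j \gamma, B)$ and $z_{2j+1} = i(f^j \gamma, A)$. The intermediate curve $T_A f^j \gamma$ has intersection numbers $z_{2j+1}$ with $A$ and $z_{2j+2}$ with $B$. Summing \eqref{eq:ivanov} over the components $\delta$ of $B$ when $T = T_A$, and of $A$ when $T = T_B$, gives
\[ 3 z_j - z_{j-1} \leq z_{j+1} \leq 3M z_j + z_{j-1} \qquad \text{for all } j. \]
If a power of $f$ fixed $\gamma$, the sequence would be periodic. Summing the left inequality over a period would then force every $z_j$ to vanish, which is impossible since $A$ and $B$ fill. So $f$ is pseudo-Anosov by (F1). The right inequality gives $z_j = O((3M+1)^j)$, and (F2) finishes the proof. \end{proof}

\section{The Upper Bound}
\label{sec:upper}

We start from a filling pair on the closed surface and use the marked points to cut it into arcs with few crossings each.

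\begin{thm} \label{thm:upper} For all $g \geq 2$ and $n \geq 1$, some pseudo-Anosov $f \in \PB_n(S_g)$ has $\lambda(f) \leq (349 \lceil g/n \rceil)^2$. \end{thm}

\begin{proof}[Proof of Theorem \ref{thm:upper}] In the sphere $\mathbb R^2 \cup \{\infty\}$, the graphs of $0$ and $\sin x$ over $[0, 2g\pi]$ are two arcs with common endpoints that enclose $2g$ bigons. The double cover branched over the two endpoints and one point in each bigon is $S$. The arcs lift to curves $\alpha$ and $\beta$ that cross in $4g$ points and cut $S$ into $2g$ squares and two $4g$-gons.

Color $\alpha$ red and $\beta$ blue, and let $k = \lfloor n/4 \rfloor$. On each of the two curves, choose $k$ disjoint short intervals away from the crossings and give them the opposite color. If $k \geq 1$, space them so that each remaining arc contains at most $\lceil 4g/k \rceil$ crossings. Let $P$ consist of the $4k$ points where the color changes, which count as both red and blue, together with $n - 4k \leq 3$ of the crossings.

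Let $A$ and $B$ be the boundaries of thin regular neighborhoods of the red set and the blue set. They meet four times near each crossing and twice near each color change. The components of $S \setminus (A \cup B)$ are a square at each crossing, a bigon at each color change, a rectangle along each edge between consecutive such points, and a polygon with at least four corners inside each face of $\alpha \cup \beta$. Each contains at most one marked point, and each bigon contains one. So $A$ and $B$ are in minimal position in $S_{g,n}$, by the bigon criterion, and they fill.

Put $r = \lceil g/n \rceil$. If $k \geq 1$, the components of $A$ bound disjoint disks, each with at least two marked points. So $A$ is a multicurve, and $T_A \in \PB_n(S_g)$ for any choice of signs. As $n \leq 7k$, each component meets $B$ at least $4$ and at most $4 \lceil 4g/k \rceil + 4 \leq 116 r$ times. If $k = 0$, then $A$ bounds an annulus around $\alpha$ that contains a marked point. Again $A$ is a multicurve, and $T_A \in \PB_n(S_g)$ if we give its two components opposite signs. Each of them meets $B$ in $8g \leq 24r$ points.

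The same holds with $A$ and $B$ exchanged. Lemma \ref{lemma:twists}, with $M = 116r$, now gives the result. \end{proof}

\section{A Constant Lower Bound}
\label{sec:constant}

An embedded cycle in a graph is determined by its homology class mod $2$. We use this to show that a braid of small dilatation would have a periodic curve.

\begin{thm} \label{thm:constant} Every pseudo-Anosov $f \in \PB_n(S_g)$ has $\lambda(f) \geq \sqrt 2$. \end{thm}

\begin{proof}[Proof of Theorem \ref{thm:constant}] Suppose that $\lambda^2 < 2$. Fix $p \in P$ and let $Q = P \setminus \{p\}$. Let $I$ be the star formed by short segments of equal length along all horizontal prongs at $p$, and let $U = S \setminus I$. Since $f(I) \supset I$, we have $f(U) \subset U$.

Draw all vertical rays from the singularities and from the tips of $I$ until they reach $I$ or a singularity. By (F3), this gives the usual decomposition of $U$ into finitely many rectangles with horizontal sides on $I$. The vertical midlines of the rectangles cut $U$ into disks. Each disk is a thickened tree of vertical segments, so by (F3) it contains at most one point of $Q$. Take the graph dual to the midlines, which is a spine of $U$, and let the length of each edge be the width of its rectangle. Form $G$ from this graph by identifying the vertices whose disks meet $Q$, if there are any, to one vertex $*$. Then $H_1(G) = H_1(S,Q) \subset H_1(S,P)$. A curve in $U$, or an arc in $U$ with ends in $Q$, traces a closed edge path in $G$ as it crosses the midlines.

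Let $a$ be a shortest embedded cycle in $G$, of length $\ell$. If $a$ visits $*$, it is traced by a simple arc $\alpha$ with ends in $Q$. Otherwise it is traced by a curve $\alpha$. We can draw $\alpha$ with horizontal variation as close to $\ell$ as we like, so that $f^2(\alpha) \subset U$ has horizontal variation less than $2\ell$. Isotope $f^2(\alpha)$ in $U$, relative to $Q$, into minimal position with the midlines. Call the result $\beta$, and its edge path $b$. Then:
\begin{itemize}
\item[(i)] $b$ has length less than $2\ell$. Indeed, each vertical segment across a rectangle is isotopic to the midline, so it meets $f^2(\alpha)$ at least as often as the midline meets $\beta$; now integrate over these segments.
\item[(ii)] $b$ can backtrack only at $*$, since a backtrack elsewhere gives an unmarked bigon.
\item[(iii)] The edges that $b$ crosses an odd number of times are exactly those of $a$, by Lemma \ref{lemma:homology}.
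\end{itemize}

A nonconstant closed edge path with no backtracking, except perhaps at its base point, contains an embedded cycle and so has length at least $\ell$. By (i), $b$ has no room for two such subpaths. By (ii), it therefore visits $*$ at most once. Base $b$ at $*$ if it does, and write $b = t\, b'\, t^{-1}$, where $b'$ is cyclically reduced and $t$ may be empty. For the same reason, $b'$ visits no vertex twice. By (iii), $b'$ is the cycle $a$.

Suppose that $t$ is empty. Then $\alpha$ and $\beta$ cross the same midlines in the same order, and the disks between consecutive crossings are unmarked. So they are isotopic relative to $P$, and $f^2$ preserves the boundary of a regular neighborhood of $\alpha$ up to isotopy. This boundary consists of essential curves because $\alpha \neq 0$ in $H_1(S,P)$, contradicting (F1).

Suppose that $t$ is nonempty. Then $b$ visits $*$ and $a$ does not, so $\alpha$ and $\beta$ are curves. On its only visit to a marked disk, $\beta$ leaves through the side by which it entered. Being simple and in minimal position, it passes once around the marked point $q$ of that disk. Pushing it across $q$ and retracting $t$ turns it into $\alpha$. Hence $\alpha$ and $\beta$ differ in $H_1(S \setminus P)$ by a small loop around $q$. That loop is nonzero, since an arc from $q$ to $p$ crosses it once. This contradicts Lemma \ref{lemma:homology}. \end{proof}

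\section{A Lower Bound for Few Punctures}
\label{sec:growth}

It remains to show that the dilatation is large when there are many handles for each puncture.

\begin{thm} \label{thm:growth} If $n \leq g$, then every pseudo-Anosov $f \in \PB_n(S_g)$ has $\lambda(f) \geq \frac{1}{11} (g/n)^{1/4}$. \end{thm}

We use the hyperbolic metric and the lift $F$ from Section \ref{subsec:dirichlet}. We first find a short graph $Z$ through the marked points, and then show that $Z \cup f^{-1}(Z)$ fills $S$ up to annuli. Lemma \ref{lemma:gap} turns this into a bound on the area of $S$.

\begin{lemma} \label{lemma:graph} There are geodesic segments $\sigma_1, \ldots, \sigma_n \subset \HH$, of total length at most $8\sqrt{gn}$, whose projection $Z \subset S$ contains $P$ and has in each component a loop that is nontrivial in $\pi_1(S)$. \end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:graph}] Start with $P_n = P$, and suppose that a set $P_k$ of $k$ points has been defined. A hyperbolic disk of radius $R = 2\sqrt{g/k}$ has area at least $\pi R^2 = 4\pi g/k$, so $k$ such disks cannot embed disjointly in $S$. Hence two distinct points of the preimage of $P_k$ in $\HH$ are joined by a segment $\sigma_k$ of length at most $2R$. Let $p_k \in P_k$ be the image of one of its ends, and put $P_{k-1} = P_k \setminus \{p_k\}$.

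The projection of $\sigma_k$ is either a nontrivial loop at $p_k$ or a path from $p_k$ to some $p_j$ with $j < k$. Following these paths from any marked point therefore leads to a nontrivial loop. The total length is at most $\sum_{k=1}^n 4\sqrt{g/k} \leq 8\sqrt{gn}$. \end{proof}

\begin{lemma} \label{lemma:fill} Every component $V$ of $S \setminus (Z \cup f^{-1}(Z))$ is elementary. \end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:fill}] Let $\widetilde Z \subset \HH$ be the preimage of $Z$, let $\widetilde V$ be a component of the preimage of $V$, and let $H$ be the stabilizer of $\widetilde V$ in the deck group. The connected open sets $\widetilde V$ and $F(\widetilde V)$ both miss $\widetilde Z$. Both are $H$-invariant, since $F$ commutes with $H$.

Suppose that $V$ is not elementary. Then $H$ is a nonelementary Fuchsian group, so it has elements $h_1, h_2$ whose axes cross. (Its limit set $\Lambda$ is infinite, and the endpoint pairs of its axes are dense in $\Lambda \times \Lambda$.) An $h_1$-invariant path in $\widetilde V$ and an $h_2$-invariant path in $F(\widetilde V)$ have linked ends at infinity, so they meet. Thus $\widetilde V$ and $F(\widetilde V)$ lie in the same component $\Omega$ of $\HH \setminus \widetilde Z$. By Lemma \ref{lemma:graph}, every component of $\widetilde Z$ is unbounded, so $\Omega$ is simply connected.

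Take a curve $\gamma \subset V$ that is nontrivial in $S$. It lifts to a path in $\widetilde V$ from some $x$ to $hx$, with $h \in H$. Then $f(\gamma)$ lifts to a path from $F(x)$ to $hF(x)$. Both paths lie in $\Omega$, so $\gamma$ and $f(\gamma)$ are freely homotopic in $S \setminus Z \subset S \setminus P$. This contradicts (F1). \end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}] On $\HH$, define
\[ u_k = \max\{1 - \dist(\cdot, \sigma_k),\, 0\} \quad \text{and} \quad u_{n+k} = u_k \circ F \qquad (1 \leq k \leq n). \]
For $k \leq n$, the integral $\|\nabla u_k\|^2$ is the area of the $1$-neighborhood of $\sigma_k$, which is $2 \sinh(1) \operatorname{length}(\sigma_k) + 2\pi(\cosh(1) - 1)$. By Lemma \ref{lemma:graph}, these areas sum to at most $19\sqrt{gn} + 4n \leq 23\sqrt{gn}$. So \eqref{eq:energy} gives
\[ E := \sum_{k=1}^{2n} \|\nabla u_k\|^2 \leq 46 \lambda^2 \sqrt{gn}. \]

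For $x \in S$, let $u(x)$ be the maximum of $u_k(\tilde x)$ over all $k \leq 2n$ and all lifts $\tilde x$ of $x$. Locally this is a maximum of finitely many functions, and at almost every point $u$ has the value and the gradient of one of them. Applying Lemma \ref{lemma:gap} to each $u_k$, we obtain
\[ \|\nabla u\|^2 \leq E \quad \text{and} \quad \|u\|^2 \leq \sum_{k=1}^{2n} \|u_k\|^2 \leq 4E. \]
Moreover $u \leq 1$, with equality on $Z \cup f^{-1}(Z)$. So for $\varepsilon > 0$, the function $\max\{1 - u - \varepsilon, 0\}$ has compact support in the complement of this set. By Lemma \ref{lemma:fill}, we may apply Lemma \ref{lemma:gap} to it on each component. Letting $\varepsilon \to 0$ gives $\|1 - u\|^2 \leq 4 \|\nabla u\|^2 \leq 4E$. Therefore
\[ 2\pi g \leq 4\pi(g-1) = \|1\|^2 \leq \big(\|u\| + \|1-u\|\big)^2 \leq 16E \leq 736 \lambda^2 \sqrt{gn}. \]
The theorem follows, since $736/(2\pi) < 11^2$. \end{proof}

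\begin{proof}[Proof of the Main Theorem] The upper bound follows from Theorem \ref{thm:upper}, as $2 \log 349 < 12$. For the lower bound, let $f \in \PB_n(S_g)$ be pseudo-Anosov with dilatation $\lambda$. Then $\lceil g/n \rceil \leq 2 \cdot 11^4 \lambda^4$, by Theorem \ref{thm:growth} if $n \leq g$ and trivially otherwise. By Theorem \ref{thm:constant}, $\log \lambda > 1/3$. Hence
\[ \log \lceil g/n \rceil + 1 \leq 4 \log \lambda + 12 \leq 40 \log \lambda. \qedhere \]
\end{proof}

\end{document}
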